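\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\jbar}{\bar{j}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Dt}{\tilde{\Delta}_{\rho}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[A short proof of the Li--Lin--Son bounds]{A short proof of the Li--Lin--Son upper bounds for the first positive eigenvalue of the Kohn-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
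Li, Lin, and Son bounded the first positive eigenvalue of the Kohn-Laplacian on a compact level set of a strictly plurisubharmonic function on $\CC^{n+1}$. We derive their bounds, together with the equality cases, from Stokes' theorem and the eigenfunction expansion. The proof needs neither the Tanaka--Webster connection nor Serrin's symmetry theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact strictly pseudoconvex hypersurface $M\subset\CC^{n+1}$, $n\ge 1$, with a pseudohermitian structure $\theta$. The Levi form and the volume form $dv=\theta\wedge(d\theta)^n$ determine an adjoint of the tangential Cauchy--Riemann operator, and hence the Kohn-Laplacian $\Box_b=\dbar_b^{\ast}\dbar_b$ on functions. Its kernel is the space of CR functions. The rest of its spectrum is discrete and has a least element $\lambda_1>0$ \cite{BG,BE,K}.

A lower bound for $\lambda_1$ in terms of curvature was found by Chanillo, Chiu, and Yang \cite{CCY}; for its extremal case, see \cite{LSW,CY}. Sharp upper bounds in terms of a defining function are due to Li, Lin, and Son \cite{LLS}. Li and Son \cite{LS} extended them to more general defining functions. Son \cite{S} then expressed one of them through a mean curvature vector, in analogy with Reilly's inequality \cite{R}. All three papers work with the Tanaka--Webster connection. In \cite{LLS,LS}, the operator $\Box_b$ is computed from the connection forms obtained by Li and Luk \cite{LL}, while \cite{S} compares this connection with the ambient one.

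The purpose of this note is to give a simpler proof of the main results of \cite{LLS}. Throughout, $\rho$ is a smooth strictly plurisubharmonic function on an open set $U\subset\CC^{n+1}$, and $M=\rho^{-1}(\nu)$ is compact and connected, with $d\rho\neq0$ along $M$. We take
\begin{equation}
\theta=\tfrac{i}{2}(\dbar\rho-\partial\rho)\big|_{M},\qquad v(M)=\int_M dv .
\end{equation}
Latin subscripts on functions denote derivatives. Repeated Latin indices are summed from $1$ to $n+1$, unless the index has been fixed. Define $\rho^{j\kbar}$ by $\rho^{j\kbar}\rho_{l\kbar}=\delta^j_l$, let $\rho^j=\rho^{j\kbar}\rho_{\kbar}$ and $\rho^{\kbar}=\overline{\rho^k}$, and set
\begin{equation}
r=|\partial\rho|_\rho^{-2}=(\rho^j\rho_j)^{-1},
\qquad
\Dt=\bigl(r\rho^j\rho^{\kbar}-\rho^{j\kbar}\bigr)\partial_j\partial_{\kbar}.
\end{equation}
The main theorem is \cite[Theorem~1.1]{LLS}.

\begin{theorem}\label{thm:max}
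If there is a fixed index $j$ for which
\begin{equation}\label{e:hyp}
\Re\bigl(\rho_{\jbar}\,\Dt\rho_j\bigr)+\tfrac1n|\partial\rho|_\rho^{2}\,|\Dt\rho_j|^2\le0\quad\text{on } M,
\end{equation}
then
\begin{equation}\label{e:max}
\lambda_1\le n\max_M|\partial\rho|_\rho^{-2}.
\end{equation}
In the case of equality, $|\partial\rho|_\rho$ is constant on $M$ and $\rho_j$ is an eigenfunction for $\lambda_1$.
\end{theorem}

For a potential of the flat metric, the maximum can be replaced by the mean.

\begin{theorem}\label{thm:mean}
If $\rho_{j\kbar}=\delta_{jk}$ on $U$, then
\begin{equation}\label{e:mean}
\lambda_1\le\frac{n}{v(M)}\int_M|\partial\rho|_\rho^{-2}\,dv .
\end{equation}
Equality holds exactly when $|\partial\rho|_\rho$ is constant on $M$, and then $M$ is a round sphere.
\end{theorem}

This contains \cite[Theorem~1.2]{LLS}, where the last conclusion is drawn under the further assumption that $\rho$ is defined on the domain enclosed by $M$. The application to real ellipsoids is \cite[Corollary~1.3]{LLS}.

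\begin{corollary}\label{cor:ell}
If $\rho$ is a real homogeneous quadratic polynomial with $\rho_{j\kbar}=\delta_{jk}$, and $\nu>0$, then $\lambda_1\le n/\nu$. Equality holds exactly when $M$ is the sphere $|z|^2=\nu$ and $\theta$ is its standard structure $i\dbar|z|^2$.
\end{corollary}

We keep the test functions $\rho_j$ and $\zbar^j$ of \cite{LLS}, and we use hypothesis \eqref{e:hyp} as it is used there. The simplifications are as follows. The formula for $\Box_b$ comes from one application of Stokes' theorem, with no connection and no computation of the Levi matrix. A one-line spectral identity replaces Theorem~3.1, Corollary~3.2, and Proposition~3.4 of \cite{LLS}. The sphere is recognized by a short computation on $M$, where \cite{LLS} appeals to Serrin's theorem \cite{Ser}.

The proof also supplies two details not addressed in \cite{LLS}. The bound \eqref{e:max} requires that $\rho_j$ not be CR. Moreover, equality in \eqref{e:max} at first gives $nr=\lambda_1$ only at points where $\Box_b\rho_j\ne0$. Lemma~\ref{lem:rho} settles both points.

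Section~\ref{sec:kohn} derives the formula for $\Box_b$. Section~\ref{sec:max} contains the spectral inequality and the proof of Theorem~\ref{thm:max}. Theorem~\ref{thm:mean} is proved in Section~\ref{sec:mean}, and Corollary~\ref{cor:ell} in Section~\ref{sec:ell}.

\section{The Kohn-Laplacian on a level set}\label{sec:kohn}

On $M$ we have $\theta=-i\partial\rho=i\dbar\rho$ and $d\theta=i\partial\dbar\rho$. Thus the Levi form is the restriction of the Hermitian metric $[\rho_{j\kbar}]$ to $T^{1,0}M$. We use the transverse vector field $\xi=r\rho^j\partial_j$ of \cite{LM,GL}, which satisfies
\begin{equation}\label{e:xi}
\rho_j\xi^j=1,\qquad \rho_{j\kbar}\,\xi^j=r\rho_{\kbar}.
\end{equation}
By \eqref{e:xi}, $\xi$ is orthogonal to $T^{1,0}M$ and has squared length $r$. Also, $T=i(\xi-\bar\xi)$ is tangent to $M$, with $\theta(T)=1$ and $d\theta(T,\cdot)=-r\,d\rho|_{TM}=0$.

Let $Z_1,\dots,Z_n$ be a local orthonormal frame of $T^{1,0}M$. Adding $\xi/\sqrt r$ gives an orthonormal frame of $T^{1,0}\CC^{n+1}$ along $M$. Therefore
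\begin{equation}\label{e:frame}
\sum_\alpha Z_\alpha^j\overline{Z_\alpha^k}=\rho^{j\kbar}-r\rho^j\rho^{\kbar},
\qquad\text{so that}\qquad
\Dt f=-\sum_\alpha\partial\dbar f(Z_\alpha,\bar Z_\alpha).
\end{equation}
By definition, $\Box_b$ satisfies, for all smooth $f$ and $g$,
\begin{equation}\label{e:def}
\int_M(\Box_bf)\,\bar g\,dv=\int_M\langle\dbar_bf,\dbar_bg\rangle\,dv,
\qquad
\langle\dbar_bf,\dbar_bg\rangle=\sum_\alpha(\bar Z_\alpha f)(Z_\alpha\bar g).
\end{equation}

The next formula is \cite[Proposition~2.1(i)]{LLS}. We prove it by the wedge product computation that is standard for the Laplacian of a K\"ahler manifold.

\begin{proposition}\label{prop:kohn}
If $f$ is smooth near $M$, then $\Box_bf=\Dt f+n\,\bar\xi f$ on $M$.
\end{proposition}

\begin{proof}
Let $\Omega=in\,\theta\wedge(d\theta)^{n-1}$. In the coframe $\theta,\theta^\alpha,\theta^{\bar\alpha}$ dual to $T,Z_\alpha,\bar Z_\alpha$, we have $d\theta=i\sum_\alpha\theta^\alpha\wedge\theta^{\bar\alpha}$. Hence any $2$-form $\beta$ and any $1$-form $\gamma$ on $M$ satisfy
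\[
\beta\wedge\Omega=\sum_\alpha\beta(Z_\alpha,\bar Z_\alpha)\,dv,
\qquad
\gamma\wedge d\Omega=in\,\gamma(T)\,dv .
\]
Since $\dbar f(Z_\alpha)=0$ and $\dbar f(T)=-i\,\bar\xi f$, we obtain on $M$, for every $g\in C^\infty(M)$,
\begin{align*}
d\bigl(\bar g\,\dbar f\wedge\Omega\bigr)
&=d\bar g\wedge\dbar f\wedge\Omega+\bar g\,\partial\dbar f\wedge\Omega-\bar g\,\dbar f\wedge d\Omega\\
&=\bigl(\langle\dbar_bf,\dbar_bg\rangle-\bar g\,\Dt f-n\,\bar g\,\bar\xi f\bigr)\,dv .
\end{align*}
The integral of the left side vanishes, and the formula follows from \eqref{e:def}.
\end{proof}

\begin{example}\label{ex:sphere}
Let $\rho=|z|^2$, so that $r=1/\nu$ on $M$. For a harmonic polynomial $f$ of bidegree $(p,q)$, the proposition gives $\Box_bf=q(p+n)f/\nu$. These polynomials span a dense subspace of $L^2(M)$. We recover the well-known value $\lambda_1=n/\nu$, so \eqref{e:max} and \eqref{e:mean} are sharp.
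\end{example}

\section{A spectral inequality and proof of Theorem~\ref{thm:max}}\label{sec:max}

The one result that we quote is the spectral theorem underlying the definition of $\lambda_1$ \cite{BG,BE,K}. On a compact strictly pseudoconvex hypersurface in $\CC^{n+1}$, the operator $\Box_b$ is self-adjoint, its spectrum consists of eigenvalues $0=\lambda_0<\lambda_1<\lambda_2<\cdots$, and $L^2(M,dv)$ is the orthogonal sum of the eigenspaces. We write $P_k$ for the projection onto the $k$th eigenspace and $\|\cdot\|$ for the $L^2$ norm. The following consequence is standard; compare \cite[Corollary~3.2]{LLS}.

\begin{lemma}\label{lem:spec}
Every $f\in C^\infty(M)$ satisfies $\lambda_1\|\dbar_bf\|^2\le\|\Box_bf\|^2$. If equality holds, then $\lambda_1f-\Box_bf$ is CR.
\end{lemma}

\begin{proof}
By \eqref{e:def},
\[
\|\Box_bf\|^2-\lambda_1\|\dbar_bf\|^2=\sum_{k\ge2}\lambda_k(\lambda_k-\lambda_1)\|P_kf\|^2\ge0 .
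\]
If the sum vanishes, then $f=P_0f+P_1f$, and so $\lambda_1f-\Box_bf=\lambda_1P_0f$.
\end{proof}

Let $dV$ be the Euclidean volume form of $\CC^{n+1}$, and let $d\sigma$ be the volume form on $M$ determined by $d\rho\wedge d\sigma=dV$. The identity in the next lemma is an instance of the classical integral form of the tangential Cauchy--Riemann equations.

\begin{lemma}\label{lem:rho}
Fix $j$. Then $\rho_j\neq0$ on a dense subset of $M$, and
\begin{equation}\label{e:orth}
\int_M h\,\rho_{\jbar}\,d\sigma=0\quad\text{for every smooth CR function } h .
\end{equation}
In particular, $\rho_j$ is not CR.
\end{lemma}

\begin{proof}
We may take $j=1$. If $\rho_1$ vanished on a nonempty open subset of $M$, then $\partial_{\bar1}$ would be tangent to $M$ there. This would give $\rho_{1\bar1}=0$, which is impossible.

Write $dV=d\zbar^1\wedge d\zbar^2\wedge\eta$, where $\eta$ is a constant times the product of the remaining differentials $dz^k$, $d\zbar^k$. Since $d\rho\wedge d\zbar^2\wedge\eta=\rho_{\bar1}\,dV$, we have $d\zbar^2\wedge\eta=\rho_{\bar1}\,d\sigma$ on $M$. If $h$ is CR, then $dh$ is a combination of the $dz^k$ on $M$, so $dh\wedge\eta=0$. Thus $h\rho_{\bar1}\,d\sigma=d(\zbar^2h\,\eta)$, which proves \eqref{e:orth}. The choice $h=\rho_1$ would violate \eqref{e:orth}, so $\rho_1$ is not CR.
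\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Put $f=\rho_j$, $u=\Box_bf$, and $\Lambda=n\max_Mr$. Proposition~\ref{prop:kohn} and \eqref{e:xi} give $u=\Dt f+nrf$. Hence, by \eqref{e:hyp},
\[
|u|^2-nr\Re(\bar fu)=\Re(\bar u\,\Dt f)=|\Dt f|^2+nr\Re(\bar f\,\Dt f)\le0 .
\]
In particular $\Re(\bar fu)\ge0$, and so
\begin{equation}\label{e:point}
|u|^2\le nr\Re(\bar fu)\le\Lambda\Re(\bar fu)\quad\text{on }M.
\end{equation}
Integrating and using Lemma~\ref{lem:spec}, we get
\begin{equation}\label{e:int}
\lambda_1\|\dbar_bf\|^2\le\|u\|^2\le\Lambda\|\dbar_bf\|^2 .
\end{equation}
Since $f$ is not CR, $\lambda_1\le\Lambda$.

Suppose that $\lambda_1=\Lambda$. Then equality holds throughout \eqref{e:int}, hence everywhere in \eqref{e:point}, and $h=f-u/\Lambda$ is CR by Lemma~\ref{lem:spec}. Equality in \eqref{e:point} gives $\Re(h\bar u)=0$, and therefore $\Re(h\bar f)=|h|^2$. Now \eqref{e:orth} forces $h=0$, that is, $\Box_bf=\Lambda f$. Substituting this in \eqref{e:point} yields $(\Lambda-nr)|f|^2=0$. As $f\neq0$ on a dense set, $nr=\Lambda$ on all of $M$.
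\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

Assume now that $\rho_{j\kbar}=\delta_{jk}$. We identify $(1,0)$-vectors with elements of $\CC^{n+1}$, write $X\cdot Y=\sum_j X^jY^j$ and $D_{\bar X}=\sum_k\overline{X^k}\partial_{\kbar}$, and let operators act componentwise. Put
\[
N=(\rho_{\bar1},\dots,\rho_{\overline{n+1}}).
\]
Then $r=|N|^{-2}$, $\xi=rN$, and $D_{\bar X}\bar N=\bar X$. A vector $X$ lies in $T^{1,0}M$ if and only if $X\cdot\bar N=0$. By Proposition~\ref{prop:kohn} and \eqref{e:def},
\begin{equation}\label{e:coord}
\Box_b\zbar=nr\bar N,\qquad \sum_j|\dbar_b\zbar^j|^2=\sum_\alpha|Z_\alpha|^2=n .
\end{equation}
Taking $f=g=\zbar^j$ in \eqref{e:def} and summing over $j$, we obtain the Minkowski-type formula
\begin{equation}\label{e:mink}
\int_M r\,z\cdot\bar N\,dv=v(M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Apply Lemma~\ref{lem:spec} to each $\zbar^j$ and add, as in \cite{LLS,LS}. By \eqref{e:coord}, the result is $n\lambda_1v(M)\le n^2\int_Mr\,dv$, which is \eqref{e:mean}.

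If equality holds, then the components of $\lambda_1\zbar-nr\bar N$ are CR. For every $X\in T^{1,0}M$ we then have
\[
0=X\cdot D_{\bar X}\bigl(\lambda_1\zbar-nr\bar N\bigr)=(\lambda_1-nr)|X|^2,
\]
so $r$ is constant. Conversely, let $r$ be constant. Lemma~\ref{lem:sphere} below shows that $M$ is a sphere of squared radius $1/r$ and that $\theta=iN\cdot d\zbar$ is its standard structure. By Example~\ref{ex:sphere}, $\lambda_1=nr$, so equality holds.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $r$ is constant on $M$, then $a=N-z$ is constant on $M$, and $M$ is the sphere $|z+a|^2=1/r$.
\end{lemma}

\begin{proof}
Recall that a smooth function $f$ on $M$ is constant if both $f$ and $\bar f$ are CR. Indeed, then $df=\phi\,\theta$ for some function $\phi$, and evaluating $d(\phi\,\theta)=0$ on $(Z_1,\bar Z_1)$ gives $\phi=0$.

Since $\rho_{j\kbar}=\delta_{jk}$, the vector $\bar a$ and the symmetric matrix $A=[\rho_{jk}]$ are holomorphic, and $D_{\bar X}a=D_{\bar X}N=\bar A\bar X$. Since $|N|^2$ is constant on $M$, there is a smooth real function $\mu$ on $M$ with $d|N|^2=(1+\mu)\,d\rho$ at the points of $M$. The $(1,0)$-part of this equation is
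\begin{equation}\label{e:hopf}
AN=\mu\bar N .
\end{equation}
Differentiating \eqref{e:hopf} along $\bar X$, where $X\in T^{1,0}M$, gives $A\bar A\bar X=(D_{\bar X}\mu)\bar N+\mu\bar X$. Take the product with $N$. Using $N\cdot\bar X=0$, the symmetry of $A$, and \eqref{e:hopf}, we find
\[
|N|^2D_{\bar X}\mu=(\bar AAN)\cdot\bar X=\mu^2\,N\cdot\bar X=0 .
\]
So $\mu$ is real and CR, hence constant.

By Proposition~\ref{prop:kohn}, $\Box_ba=nr\bar A\bar N=n\mu rN$. The coordinates $z^j$ are CR, so \eqref{e:def} and the conjugate of \eqref{e:mink} give
\[
0=\int_M\zbar\cdot\Box_ba\,dv=n\mu\,v(M).
\]
Thus $\mu=0$ and $\Box_ba=0$. Both $a$ and $\bar a$ are therefore CR, so $a$ is constant. Finally, $|z+a|^2=|N|^2=1/r$ on $M$. Being a compact hypersurface, $M$ is open and closed in this sphere, and so coincides with it.
\end{proof}

Equation \eqref{e:hopf} says that $M$ is a Hopf hypersurface. The constancy of $\mu$ parallels the known constancy of the Hopf principal curvature in nonflat complex space forms; see \cite{NR}. The idea of treating Serrin's problem by an integral identity goes back to Weinberger \cite{W}, whose argument takes place in the enclosed domain.

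\begin{remark}
The same sum gives \cite[Theorem~4.1]{LLS} for an arbitrary strictly plurisubharmonic $\rho$. Let $R$ be the largest eigenvalue of $[\rho^{j\kbar}]$, and let $s=\trace[\rho^{j\kbar}]-R$. Then $\sum_j|\xi^j|^2\le Rr$. Proposition~\ref{prop:kohn} gives $\sum_j|\Box_b\zbar^j|^2\le n^2Rr$, and \eqref{e:frame} gives $\sum_j|\dbar_b\zbar^j|^2\ge s$. By Lemma~\ref{lem:spec},
\[
\lambda_1\int_Ms\,dv\le n^2\int_MR\,|\partial\rho|_\rho^{-2}\,dv .
\]
\end{remark}

\section{Ellipsoids: Proof of Corollary~\ref{cor:ell}}\label{sec:ell}

For an ellipsoid, formula \eqref{e:mink} evaluates the mean in Theorem~\ref{thm:mean}; compare \cite[Proposition~5.1]{LLS}.

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
Euler's identity gives $\Re(z\cdot\bar N)=\rho=\nu$ on $M$. The real part of \eqref{e:mink} is therefore $\nu\int_Mr\,dv=v(M)$, and \eqref{e:mean} becomes $\lambda_1\le n/\nu$.

If equality holds, then $r$ is constant by Theorem~\ref{thm:mean}, so $r=1/\nu$. By Lemma~\ref{lem:sphere}, $M$ is the sphere $|z+a|^2=\nu$. Since $M=-M$, we have $a=0$. Hence $N=z$ on $M$, and $\theta=i\dbar|z|^2$. The converse is Example~\ref{ex:sphere}.
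\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Stud. 119, Princeton Univ. Press, 1988.

\bibitem{BE}
D. Burns and C. Epstein, Embeddability for three-dimensional CR-manifolds, J. Amer. Math. Soc. 3 (1990), 809--841.

\bibitem{CY}
J. S. Case and P. Yang, The Lichnerowicz--Obata theorem for the Kohn Laplacian in three dimensions, arXiv:2006.05950.

\bibitem{CCY}
S. Chanillo, H.-L. Chiu, and P. Yang, Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants, Duke Math. J. 161 (2012), 2909--2921.

\bibitem{GL}
C. R. Graham and J. M. Lee, Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains, Duke Math. J. 57 (1988), 697--720.

\bibitem{K}
J. J. Kohn, The range of the tangential Cauchy--Riemann operator, Duke Math. J. 53 (1986), 525--545.

\bibitem{LM}
J. M. Lee and R. Melrose, Boundary behaviour of the complex Monge--Amp\`ere equation, Acta Math. 148 (1982), 159--192.

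\bibitem{LLS}
S.-Y. Li, G. Lin, and D. N. Son, The sharp upper bounds for the first positive eigenvalue of the Kohn-Laplacian on compact strictly pseudoconvex hypersurfaces, Math. Z. 288 (2018), 949--963; arXiv:1611.10001.

\bibitem{LL}
S.-Y. Li and H.-S. Luk, An explicit formula for the Webster pseudo-Ricci curvature on real hypersurfaces and its application for characterizing balls in $\CC^n$, Comm. Anal. Geom. 14 (2006), 673--701.

\bibitem{LS}
S.-Y. Li and D. N. Son, The Webster scalar curvature and sharp upper and lower bounds for the first positive eigenvalue of the Kohn-Laplacian on real hypersurfaces, arXiv:1803.07653.

\bibitem{LSW}
S.-Y. Li, D. N. Son, and X. Wang, A new characterization of the CR sphere and the sharp eigenvalue estimate for the Kohn Laplacian, Adv. Math. 281 (2015), 1285--1305.

\bibitem{NR}
R. Niebergall and P. J. Ryan, Real hypersurfaces in complex space forms, in \emph{Tight and taut submanifolds}, MSRI Publ. 32, Cambridge Univ. Press, 1997, 233--305.

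\bibitem{R}
R. C. Reilly, On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space, Comment. Math. Helv. 52 (1977), 525--533.

\bibitem{Ser}
J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{S}
D. N. Son, Semi-isometric CR immersions of CR manifolds into K\"ahler manifolds and applications, arXiv:1901.07451.

\bibitem{W}
H. F. Weinberger, Remark on the preceding paper of Serrin, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
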